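\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*),itemsep=0pt}
\setlist[itemize]{itemsep=0pt}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\new}[1]{\textbf{\textit{#1}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cd}{\operatorname{cd}}

\title{\textsc{Coherent enveloping algebras and\\ virtually free Lie algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

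\begin{document}
\maketitle

\begin{abstract}
We determine the finitely generated, positively graded Lie algebras over a
field of positive characteristic whose enveloping algebra is coherent and
of finite global dimension: they are those that have a free graded ideal
of finite codimension. This answers a question of Sierra and Timmins for
all positively graded Lie algebras of finite cohomological dimension over
such fields. It also establishes, in the same setting, the Lie algebra
form of Wise's prediction that coherence in dimension two is detected by
the second $L^2$-Betti number. In characteristic zero we obtain the same
classification for a stable form of coherence.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A ring is coherent if its finitely generated left ideals are finitely
presented. Two families of enveloping algebras have long been known to be
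coherent. If the Lie algebra $\g$ is finite dimensional, then $U(\g)$ is
noetherian by the Poincar\'e--Birkhoff--Witt theorem, and if $\g$ is
free, then so is every left ideal of $U(\g)$. For positively graded Lie
algebras the two reasons can be combined: a criterion of
D.~Piontkovski~\cite{Pi} shows that $U(\g)$ is graded coherent whenever
$\g$ is \emph{virtually free}, meaning that it has a free graded ideal of
finite codimension. One is led to ask whether coherence can occur for any
other reason.

The question of when $U(\g)$ is coherent was posed by S.~Sierra and
J.~Timmins~\cite[Question~1.1]{ST}, and coherence for graded Lie algebras
has also been studied by D.~Kochloukova~\cite{Ko}. Sierra and Timmins
settle the question for loop algebras and, over the complex numbers, for
the simple graded Lie algebras of polynomial growth other than the Witt
algebras. Their proofs of incoherence exhibit a particular subalgebra
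that is not finitely presented. For groups, D.~Wise~\cite{Wi} proposed a
criterion of another kind: in dimension two, coherence should be governed
by the vanishing of the second $L^2$-Betti number. The results closest to
ours belong to that circle of ideas.
\begin{itemize}
\item A.~Jaikin-Zapirain and M.~Linton~\cite{JL} deduced the coherence of
certain group algebras from a bound on the weak dimension of a skew field
containing them.
\item S.~Fisher~\cite{Fi}, building on work of D.~Kielak~\cite{Ki},
showed that a residually finite rationally solvable (RFRS) group of type
$\mathrm{FP}$ with vanishing top $L^2$-Betti number virtually maps onto
$\mathbb Z$ with a kernel of smaller rational cohomological dimension.
\item Fisher, Linton and P.~S\'anchez-Peralta~\cite{FLS} proved Wise's
criterion for virtually RFRS groups of dimension two.
\end{itemize}

In this paper we treat graded Lie algebras of any finite cohomological
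dimension. Our main result says that, in positive characteristic, virtual
freeness is the only source of coherence.

\begin{theorem*}
Let $\g$ be a finitely generated, positively graded Lie algebra over a
field of positive characteristic. The following are equivalent:
\begin{enumerate}
\item $U(\g)$ is coherent and has finite global dimension,
\item $U(\g)$ is graded coherent and has finite global dimension,
\item $\g$ is virtually free.\qed
\end{enumerate}
\end{theorem*}

\noindent Coherence can be tested on finitely generated subalgebras, so
this answers the question of Sierra and Timmins for all positively graded
Lie algebras of finite cohomological dimension over such a field. The
proof goes through numbers $\beta_i(\g)$ that play the role of
$L^2$-Betti numbers, and it yields the Lie algebra form of Wise's
criterion.

\begin{corollary*}
Let $\g\neq 0$ be as in the theorem. If $U(\g)$ is coherent, then
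$\beta_i(\g)=0$ for all $i\geqslant 2$. If $\g$ has cohomological
dimension two, then $U(\g)$ is coherent if and only if $\beta_2(\g)=0$.
If $\g$ has finite dimensional homology and positive Euler
characteristic, then $U(\g)$ is not coherent.\qed
\end{corollary*}

\noindent We do not know whether the theorem holds as stated in
characteristic zero. There we prove it for a stable form of coherence.

\begin{theorem*}
Over any field, a finitely generated, positively graded Lie algebra $\g$
of finite cohomological dimension is virtually free if and only if
$U(\q\times\g)$ is coherent for every finite dimensional nilpotent Lie
algebra $\q$.\qed
\end{theorem*}

\textbf{Structure.} Section~\ref{Sec1} introduces generic modules and
shows that coherence forces homology with generic coefficients to vanish
above degree one. In Section~\ref{Sec2} we use this to lower the
cohomological dimension one unit at a time, obtain the classification,
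and draw its consequences. Section~\ref{Sec3} describes what remains
open. The appendix contains a statement on exactness and ultraproducts
that is needed to lower the dimension.

\bigskip

\textbf{Notation and conventions.} The ground field $\kk$ is arbitrary
unless we say otherwise, and all rings are $\kk$-algebras. A graded Lie
algebra is an ordinary Lie algebra $\g=\bigoplus_{n\geqslant1}\g_n$; we
call this grading the \emph{weight}, and it carries no signs. A ring is
(graded) coherent if and only if every (graded) map between finitely
generated (graded) free left modules has a finitely generated kernel. For
a right $\g$-module $E$ we put $H_i(\g,E)=\Tor_i^{U(\g)}(E,\kk)$, and we
omit $E$ when it is $\kk$.

We use the following standard facts. The algebra $U(\g)$ is free on
either side over the envelope of any subalgebra, and its global dimension
is the cohomological dimension $\cd\g$. For graded $\g$, the minimal
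resolution of $\kk$ shows that $H_e(\g)=0$ if and only if $\cd\g<e$, and
Hopf's formula shows that $H_2(\g)=0$ if and only if $\g$ is free. Hence
a finitely generated graded Lie algebra is virtually free precisely when
$\g_{>n}$ is free for some $n$.

\section{Generic modules and coherence}\label{Sec1}

Throughout this section $\g$ is a finitely generated graded Lie algebra
and $U=U(\g)$. The algebra $A_n=U(\g/\g_{>n})$ is a noetherian domain,
and we write $D_n$ for its skew field of fractions.

We first recall how to untwist a diagonal action. Let $\h$ be a Lie
algebra, let $F_j$ be the PBW filtration of $U(\h)$, and let $E$ be a
right $\h$-module. Give $E\otimes U(\h)$ the diagonal action
$(v\otimes u)x=vx\otimes u+v\otimes ux$. The map
\begin{equation}\label{eq:untwist}
\theta:E\otimes U(\h)\longrightarrow E\otimes U(\h),\qquad
v\otimes u\longmapsto (v\otimes 1)u,
\end{equation}
preserves the filtration $E\otimes F_j$ and induces the identity on the
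associated graded space. It is therefore a filtered isomorphism from the
free right module on the vector space $E$ to the diagonal module.

A \new{test module} over a skew field $\Delta$ is a non-zero
$(\Delta,U)$-bimodule $W$ that is finite dimensional over $\Delta$ and is
annihilated by some $\g_{>n}$. A map of left modules
$\partial:U^a\longrightarrow U^b$ is right multiplication by a matrix, so
it induces a $\Delta$-linear map $W^a\longrightarrow W^b$. We put
\[
\rk_W\partial=\frac{\dim_\Delta W^a\partial}{\dim_\Delta W}.
\]
For example, $D_n$ is a test module over itself, and the number
$\rk_n\partial=\rk_{D_n}\partial$ is an integer. The next lemma is a Lie
algebra version of a known property of residually torsion-free nilpotent
groups; compare~\cite{EL}.

\begin{lemma}\label{lem:rank}
If a test module $W$ is annihilated by $\g_{>n}$, then
$\rk_W\partial\leqslant\rk_n\partial$.
\end{lemma}

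\begin{proof}
Let $F_j$ be the PBW filtration of $A_n$, let $f_j=\dim F_j$, which is a
polynomial in $j$, and let $\rho=\rk_n\partial$. The kernel of $\partial$
on $A_n^a$ contains $a-\rho$ elements that are independent over $A_n$,
and these lie in $F_c^a$ for some $c$. Therefore
\[
\dim_\kk F_j^a\partial\leqslant af_j-(a-\rho)f_{j-c}=(\rho+o(1))f_j .
\]
By~\eqref{eq:untwist}, it follows that in the diagonal module
$W\otimes A_n$ we have
\[
\dim_\Delta (W\otimes F_j)^a\partial\leqslant
(\rho+o(1))\,f_j\dim_\Delta W .
\]
Choose $v_1,\dots,v_s\in W^a$ whose images form a basis of $W^a\partial$,
and let $\mu$ run through a basis of $F_j$ made of weight homogeneous
elements. The element $(v_i\otimes\mu)\partial$ equals
$v_i\partial\otimes\mu$ plus terms whose second factor has weight larger
than that of $\mu$. These $sf_j$ elements are thus independent over
$\Delta$. Letting $j$ tend to infinity gives
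$s\leqslant\rho\dim_\Delta W$.
\end{proof}

Taking $W=D_{n-1}$, we see that the bounded sequence of integers
$\rk_n\partial$ is non-decreasing. We write $\rk\partial$ for its
eventual value, so that $\rk_W\partial\leqslant\rk\partial$ for every
test module. We call $W$ \new{generic} for $\partial$ if equality holds;
thus $D_n$ is generic for large $n$. The following lemma is the only
place where the characteristic matters.

\begin{lemma}\label{lem:generic}
If $\kk$ has characteristic $p>0$, every $\partial$ admits a generic test
module over $\Delta=\kk$.
\end{lemma}

\begin{proof}
Take $n$ with $\rk_n\partial=\rk\partial$, a basis $x_1,\dots,x_r$ of
$\g/\g_{>n}$, and a power $q\geqslant n$ of $p$. The elements $x_i^q$ are
central in $A_n$, since
$\operatorname{ad}(x_i^q)=(\operatorname{ad}x_i)^q$ vanishes on
$\g/\g_{>n}$. By the PBW theorem, $A_n$ is free of rank $q^r$ over the
polynomial ring $Z=\kk[x_1^q,\dots,x_r^q]$, and so
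$D_n=\operatorname{Frac}(Z)\otimes_ZA_n$. The map
$A_n^a\longrightarrow A_n^b$ is then given by a matrix over $Z$ of rank
$q^r\rk\partial$. Choose a maximal ideal $\mathfrak m$ of $Z$ that misses
a non-zero minor of this size. The module $A_n/\mathfrak mA_n$ is finite
dimensional over $\kk$ by the Nullstellensatz, and it is generic.
\end{proof}

We can now state the result on which the rest of the paper depends. We
grade $\Delta\otimes U$ by placing $\Delta$ in weight zero.

\begin{theorem}\label{thm:key}
Let $P_3\xrightarrow{\partial_3}P_2\xrightarrow{\partial_2}P_1
\xrightarrow{\partial_1}P_0$ be an exact sequence of finitely generated
graded free $U$-modules, and let $W$ be a test module over $\Delta$ that
is generic for $\partial_2$. If $\Delta\otimes U$ is graded coherent,
then the complex $W\otimes_UP$ is exact at $W\otimes_UP_2$.
\end{theorem}

The two hypotheses pull in opposite directions. Genericity allows us to
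deform a cycle to arbitrarily high order, while coherence implies that a
cycle which deforms beyond a certain order is a boundary.

\begin{proof}
Fix homogeneous bases, of sizes $b_i$, for the modules $P_i$. After
shifting the grading, we may assume all basis elements have weight
between $0$ and some integer $\delta$. We proceed in three steps.

\smallskip

\textbf{Step 1.} For a right $U$-module $E$, let $Z(E)$ be the kernel of
$\partial_2:E^{b_2}\long\rightarrow E^{b_1}$; this is a left exact functor
of $E$. For $m\geqslant1$ consider the diagonal module
$W_m=W\otimes U/U_{\geqslant m}$. We claim the augmentation
$W_m\longrightarrow W$ induces a surjection
$Z(W_m)\longrightarrow Z(W)$.

Put $\ell=\dim U/U_{\geqslant m}$. Since $W_m$ is a test module and $W$
is generic, we have $\rk_{W_m}\partial_2\leqslant\rk_W\partial_2$, which
means that
\[
\dim_\Delta Z(W_m)\geqslant\ell\dim_\Delta Z(W).
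\]
The kernel of $W_m\longrightarrow W$ has a filtration with $\ell-1$
factors, each isomorphic to $W$. By left exactness, the kernel of
$Z(W_m)\longrightarrow Z(W)$ has dimension at most
$(\ell-1)\dim_\Delta Z(W)$, and the claim follows.

\smallskip

\textbf{Step 2.} Let $t$ be a variable of weight one, and make $W[t]$
into a graded right $U$-module by setting $(wt^j)u=(wu)t^{j+|u|}$ for $u$
of weight $|u|$. Consider the complex
\[
C=(W[t]\otimes U)\otimes_UP,
\]
formed with the diagonal action. By~\eqref{eq:untwist} the module
$W[t]\otimes U$ is free, so $C$ is exact at $C_1$ and at $C_2$. The ring
$B=\Delta\otimes U$ acts on the left of $W[t]\otimes U$, with $\Delta$
acting on $W$ and $U$ by left multiplication on the second factor. This
action commutes with the diagonal one, so $C$ is a complex of graded left
$B$-modules.

The module $C_i$ is spanned by the terms $wt^j\otimes u\otimes e$, with
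$u$ homogeneous and $e$ a basis element of $P_i$; such a term has weight
$j+|u|+|e|$. Let $C_i^{\leqslant c}$ be the span of those with
$j\leqslant c$. It is a finitely generated graded free $B$-module, and
the differential sends $C_1^{\leqslant\delta}$ into
$C_0^{\leqslant2\delta}$. As $B$ is graded coherent, the cycles in
$C_1^{\leqslant\delta}$ form a finitely generated $B$-module. Each
generator is a boundary, so there is an integer $c\geqslant0$ such that
\begin{equation}\label{eq:fill}
\text{every cycle in }C_1^{\leqslant\delta}\text{ is the boundary of an
element of }C_2^{\leqslant c}.
\end{equation}

\smallskip

\textbf{Step 3.} Let $z_0\in Z(W)$ and take $m>c$. By Step~1, there is an
element $z$ of $(W\otimes U_{<m})^{b_2}$ that lifts $z_0$ and satisfies
$z\partial_2\in(W\otimes U_{\geqslant m})^{b_1}$. Replace each term
$w\otimes u\otimes e$ of $z$ by
$wt^{m+\delta-|u|-|e|}\otimes u\otimes e$. The exponents are positive,
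and we obtain an element $\hat z\in C_2$ of weight $m+\delta$.

Setting $t=1$ commutes with the differentials and is injective in each
weight. Hence only terms with $|u|\geqslant m$ occur in the boundary of
$\hat z$. This boundary has weight $m+\delta$, so it lies in
$C_1^{\leqslant\delta}$. By~\eqref{eq:fill} there is
$y\in C_2^{\leqslant c}$, which we may take of weight $m+\delta$, such
that $\hat z-y$ is a cycle. By exactness at $C_2$, this cycle is a
boundary.

Finally, apply the chain map $C\longrightarrow W\otimes_UP$ that sets
$t=1$ and applies the augmentation to the factor $U$. It sends $\hat z$
to $z_0$. Every term of $y$ has $|u|\geqslant m-c>0$, so it sends $y$ to
zero. We conclude that $z_0$ is a boundary.
\end{proof}

To state the outcome without reference to a particular $W$, fix a
non-principal ultrafilter $\omega$ on the positive integers, and let $D$
be the ultraproduct of the $D_n$. This is a skew field receiving a map
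from $U$, and the rank of any $\partial$ over $D$ equals $\rk\partial$.
We say $\g$ is \new{generically free} if $\Tor_i^U(D,M)=0$ for all
$i\geqslant2$ and all graded left $U$-modules $M$.

\begin{cor}\label{cor:gfree}
Suppose $U$ is graded coherent. If $\kk$ has positive characteristic, or
if all the rings $D_n\otimes U$ are graded coherent, then $\g$ is
generically free.
\end{cor}

\begin{proof}
By dimension shifting it is enough to treat $i=2$, and since $\Tor$
commutes with filtered colimits we may assume $M$ is finitely presented.
Then $M$ has a resolution $P$ by finitely generated graded free modules.
Theorem~\ref{thm:key} applies to the module $W$ of
Lemma~\ref{lem:generic} in the first case, and to $W=D_n$ with $n$ large
in the second. Thus
\[
b_2=\rk_W\partial_3+\rk_W\partial_2\leqslant\rk\partial_3+\rk\partial_2,
\]
and so the complex $D\otimes_UP$ is exact in degree two.
\end{proof}

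\textbf{Relation to the work on RFRS groups.} The idea that coherence
should force $L^2$-homology to vanish above degree one comes
from~\cite{Wi,FLS}, and generic freeness is a graded form of the
condition on weak dimension used in~\cite{JL}. For RFRS groups one
studies $L^2$-homology through the Novikov rings of finite index
subgroups, following Kielak~\cite{Ki}. Subalgebras of finite codimension
are a poor substitute for such subgroups, since they need not be finitely
generated. In our argument their role is taken by the finite dimensional
module of Lemma~\ref{lem:generic}, and the element $\hat z$ may be
thought of as a truncated Novikov cycle.

\section{Applications}\label{Sec2}

We now prove the results stated in the introduction. We begin with the
implication that is essentially known, in the form we shall need.

\bigskip

\textbf{The criterion of Piontkovski.} The next lemma combines the
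argument of~\cite{Pi} with the passage to a Rees ring used in~\cite{ST}.

\begin{lemma}\label{lem:easy}
Let $\g$ be a finitely generated graded Lie algebra that is virtually
free. Then $\cd\g$ is finite, and $R\otimes U(\g)$ is coherent for every
left noetherian algebra $R$.
\end{lemma}

\begin{proof}
Let $\n=\g_{>n}$ be free. The Hochschild--Serre spectral sequence gives
$\cd\g\leqslant1+\dim\g/\n$. Put $S=R\otimes U(\g)[s]$, with $R$ in
weight zero and $s$ central of weight one, and let $J$ be the two-sided
ideal $\n S$. The quotient $S/J=R\otimes U(\g/\n)[s]$ is left noetherian
by the PBW theorem. As a right $S$-module it equals
$\kk\otimes_{U(\n)}S$, so it has flat dimension at most one.

Let $K$ be the kernel and $M$ the cokernel of a graded map
$F_1\longrightarrow F_0$ of finitely generated graded free $S$-modules.
The kernel of $K/JK\longrightarrow F_1/JF_1$ is $\Tor_2^S(S/J,M)=0$, so
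$K/JK$ is finitely generated. Since $J$ lies in positive weights and $K$
is bounded below, $K$ is finitely generated too. Thus $S$ is graded
coherent.

Any matrix $\varphi$ over $R\otimes U(\g)$ is obtained from a homogeneous
matrix $\tilde\varphi$ over $S$ by setting $s=1$. Every element of
$\ker\varphi$ homogenises to an element of $\ker\tilde\varphi$, so
$\ker\varphi$ is a quotient of $\ker\tilde\varphi$ and is finitely
generated.
\end{proof}

\subsection{From generic freeness to virtual freeness}

In dimension two, virtual freeness follows at once from the vanishing of
the top homology with generic coefficients, in analogy with~\cite{Fi}. In
higher dimensions the argument has to be repeated for ideals that are no
longer finitely generated. We recover finiteness by keeping track of the
action of the finite dimensional quotient.

\begin{theorem}\label{thm:descent}
Let $\g$ be a finitely generated graded Lie algebra such that $\kk$ has a
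finite resolution by finitely generated graded free $U(\g)$-modules. If
$\g$ is generically free, then it is virtually free.
\end{theorem}

\begin{proof}
Let $P$ be such a resolution and put $U=U(\g)$. Suppose that
$\n=\g_{>n}$ satisfies $\cd\n\leqslant e$, where $e\geqslant2$. We show
that $\cd\g_{>m}\leqslant e-1$ for some $m>n$. Starting from $n=0$ and
iterating, this proves the theorem.

Put $\q=\g/\n$, and let $E$ be one of the skew fields $D_m$ or $D$. The
assignment $x\longmapsto x\otimes1+1\otimes x$, for $x\in\g$, extends to
an algebra map from $U$ to $\Lambda_E=E\otimes U(\q)$, which makes
$\Lambda_E$ a right $U$-module. The map
\[
E\otimes_{U(\n)}U\longrightarrow\Lambda_E,\qquad
d\otimes u\longmapsto(d\otimes1)u,
\]
is well defined and right $U$-linear. It is bijective, since it is
unitriangular on the $E$-bases given by the PBW monomials in a basis of
$\q$ and by their lifts to $U$. As $P$ is also a free resolution of $\kk$
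over $U(\n)$, we obtain
\[
H_i(\n,E)=H_i(\Lambda_E\otimes_UP).
\]
The complex on the right consists of finitely generated free left
$\Lambda_E$-modules, and its matrices are the images of fixed matrices
over $U\otimes U(\q)$.

Since $\g$ is generically free, we have
$H_e(\n,D)=\Tor_e^U(D,U\otimes_{U(\n)}\kk)=0$. The theorem of the
appendix then gives $H_e(\n,D_m)=0$ for $\omega$-almost all $m$, and in
particular for some $m>n$. The functor $H_e(\n,-)$ is left exact because
$\cd\n\leqslant e$, and $U(\n/\g_{>m})$ is a right $\n$-submodule of
$D_m$. Using Shapiro's lemma we find that
\[
H_e(\g_{>m})=H_e(\n,U(\n/\g_{>m}))\subseteq H_e(\n,D_m)=0,
\]
so that $\cd\g_{>m}\leqslant e-1$.
\end{proof}

\subsection{The classification in positive characteristic}

\begin{theorem}\label{thm:main}
Let $\kk$ have positive characteristic, and let $\g$ be a finitely
generated graded Lie algebra. The following are equivalent:
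\begin{enumerate}
\item $U(\g)$ is coherent and has finite global dimension,
\item $U(\g)$ is graded coherent and has finite global dimension,
\item $\g$ is virtually free.
\end{enumerate}
When they hold, $R\otimes U(\g)$ is coherent for every left noetherian
algebra $R$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, the minimal resolution of $\kk$ is
finite and its terms are finitely generated. Moreover, $\g$ is
generically free by Corollary~\ref{cor:gfree}, so (3) follows from
Theorem~\ref{thm:descent}. Lemma~\ref{lem:easy} shows that (3) implies
both (1) and the last assertion.
\end{proof}

\begin{cor}
Let $\kk$ have positive characteristic, and let $\g$ be any graded Lie
algebra of finite cohomological dimension. Then $U(\g)$ is coherent if
and only if every finitely generated graded subalgebra of $\g$ is
virtually free.
\end{cor}

\begin{proof}
Every matrix over $U(\g)$ has its entries in $U(\h)$ for some finitely
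generated graded subalgebra $\h$, and $U(\g)$ is faithfully flat over
$U(\h)$. Thus $U(\g)$ is coherent if and only if all these $U(\h)$ are.
Since $\cd\h\leqslant\cd\g$, Theorem~\ref{thm:main} applies to each of
them.
\end{proof}

\subsection{Wise's criterion for Lie algebras}

For a finitely generated graded Lie algebra $\g$, define the
\new{$L^2$-Betti numbers} by $\beta_i(\g)=\dim_DH_i(\g,D)$. When all the
spaces $H_j(\g)$ are finite dimensional, $\beta_i(\g)$ is the eventual
value of $\dim_{D_n}H_i(\g,D_n)$, that is, of the rank of $H_i(\g_{>n})$
as an $A_n$-module. When the total homology is finite dimensional, we put
$\chi(\g)=\sum_i(-1)^i\dim H_i(\g)$.

\begin{theorem}
Let $\kk$ have positive characteristic, and let $\g\neq0$ be a finitely
generated graded Lie algebra.
\begin{enumerate}
\item If $U(\g)$ is graded coherent, then $\beta_i(\g)=0$ for all
$i\geqslant2$. If in addition $\cd\g$ is finite, then
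$\chi(\g)\leqslant0$.
\item If $\cd\g=2$, then $U(\g)$ is coherent if and only if
$\beta_2(\g)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vanishing in (1) is the case $M=\kk$ of Corollary~\ref{cor:gfree}. A
non-zero element of $\g$ is invertible in $D$, so $\beta_0(\g)=0$. If
$\cd\g$ is finite and $P$ is the minimal resolution of $\kk$, the Euler
characteristic of $D\otimes_UP$ gives $\chi(\g)=-\beta_1(\g)\leqslant0$.

For (2), it remains to treat the case when $\cd\g=2$ and $\beta_2(\g)=0$.
Then $D\otimes_UP_2$ embeds in the finite dimensional space
$D\otimes_UP_1$, so $P_2$ has finite rank and this rank equals
$\rk\partial_2$. For large $n$ the map $\partial_2$ is therefore
injective over $D_n$, and hence over $A_n$. It follows that
$H_2(\g_{>n})=H_2(\g,A_n)=0$, so that $\g$ is virtually free and
Lemma~\ref{lem:easy} applies.
\end{proof}

For instance, suppose $\g$ has cohomological dimension two and a minimal
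presentation with $d$ generators and $r\geqslant d$ relations. Then
$\chi(\g)=1-d+r$ is positive, so $U(\g)$ is not coherent, however large
the weights of the relations may be.

\subsection{Finitely generated ideals}

The classification also gives an obstruction that the numbers $\beta_i$
of $\g$ need not detect. It extends the familiar incoherence of a product
of two non-abelian free Lie algebras.

\begin{theorem}
Let $\kk$ have positive characteristic, and let $\g$ be a finitely
generated graded Lie algebra of finite cohomological dimension such that
$U(\g)$ is graded coherent. If a graded ideal $\h$ of $\g$ is finitely
generated as a Lie algebra, then $\h$ has finite dimension or finite
codimension.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, some $\n=\g_{>n}$ is free. Put
$\h'=\h\cap\n$, and suppose that $\h$ is infinite dimensional, so that
$H_1(\h')\neq0$. As $\h$ is finitely generated, the graded space
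$H_1(\h')=H_1(\h,U(\h/\h'))$ is a subquotient of a finitely generated
graded free module over $U(\h/\h')$. Since $\h/\h'$ is finite
dimensional, it has polynomial growth with respect to weight.

On the other hand $H_1(\h')=H_1(\n,U(\n/\h'))$, and $\n$ is free, so this
is a non-zero graded submodule of a free module over the domain
$U(\n/\h')$. It therefore contains a shifted copy of $U(\n/\h')$. By the
PBW theorem, this algebra has polynomial growth only if $\n/\h'$ is
finite dimensional. Hence $\h$ has finite codimension.
\end{proof}

\subsection{Stable coherence in arbitrary characteristic}

In characteristic zero we do not have Lemma~\ref{lem:generic}, but we can
still use the generic modules $D_n$, at the price of a stronger
hypothesis.

\begin{theorem}\label{thm:stable}
Let $\g$ be a finitely generated graded Lie algebra of finite
cohomological dimension over any field. The following are equivalent:
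\begin{enumerate}
\item $\g$ is virtually free,
\item $U(\q\times\g)$ is coherent for every finite dimensional nilpotent
Lie algebra $\q$,
\item $\Delta\otimes U(\g)$ is graded coherent for every skew field
$\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $U=U(\g)$. By Lemma~\ref{lem:easy}, (1) implies (2) and (3).
Conversely, Corollary~\ref{cor:gfree} and Theorem~\ref{thm:descent} give
(1) as soon as $U$ and all the rings $D_n\otimes U$ are graded coherent,
and this is the case if (3) holds.

Assume (2). Then $U$ and $A_n\otimes U$ are coherent. After
multiplication on the left by a common denominator, which is a unit of
$D_n$, a matrix over $D_n\otimes U$ becomes a matrix over $A_n\otimes U$.
The kernel of the latter over $A_n\otimes U$ is finitely generated, and
the exact functor $D_n\otimes_{A_n}-$ takes it to the kernel over
$D_n\otimes U$. Hence $D_n\otimes U$ is coherent.
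\end{proof}

\section{Further directions}\label{Sec3}

\subsection{Characteristic zero}

By Theorem~\ref{thm:stable}, extending Theorem~\ref{thm:main} to
characteristic zero amounts to showing that, for the Lie algebras
considered here, coherence of the envelope survives taking the product
with a finite dimensional nilpotent Lie algebra. Our argument stops at a
precise point. Over an algebraically closed field of characteristic zero,
all finite dimensional simple modules of $\g/\g_{>n}$ are one
dimensional, and we have no way of producing a generic test module that
is finite dimensional over $\kk$. A module of nearly maximal rank does
not suffice, because the constant $c$ in~\eqref{eq:fill} depends on the
module.

\subsection{Infinite cohomological dimension}

One may ask whether every finitely generated graded Lie algebra with
coherent envelope is virtually free. Corollary~\ref{cor:gfree} needs no
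bound on the cohomological dimension, but the descending induction in
Theorem~\ref{thm:descent} does. An infinite dimensional virtually free
Lie algebra never has a noetherian envelope, so a positive answer would
contain the positively graded case of the conjecture of Sierra and
Walton~\cite{SW} that only finite dimensional Lie algebras have
noetherian envelopes. For results on that conjecture in positive
characteristic, see the work of J.~Summerfield and L.~Topley~\cite{SuT}.

\appendix

\section{Exactness and ultraproducts}

We prove here the transfer statement used in Theorem~\ref{thm:descent}.
For polynomial rings over commutative fields it is a form of the uniform
bound on syzygies discussed by L.~van den Dries and K.~Schmidt~\cite{DS}.
The PBW theorem lets us run a leading monomial argument for enveloping
algebras over skew fields.

Let $\q$ be a Lie algebra with basis $x_1,\dots,x_r$. Let $D$ be the
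ultraproduct of skew fields $D_m$ along $\omega$, and put
$\Lambda=D\otimes U(\q)$ and $\Lambda_m=D_m\otimes U(\q)$. Every element
of $\Lambda$ is a finite sum $\sum d_\alpha x^\alpha$ of PBW monomials,
and a choice of sequences representing the $d_\alpha$ gives elements of
the $\Lambda_m$, which we call its \new{components}. The structure
constants of $U(\q)$ lie in $\kk$. Hence any finite list of equations
between sums and products in $\Lambda$, and of conditions that given
coefficients be non-zero, holds for the $m$th components for
$\omega$-almost all $m$.

\begin{theorem*}
Let $\Lambda^a\xrightarrow{\psi}\Lambda^b\xrightarrow{\varphi}\Lambda^c$
be an exact sequence of left modules, and let $\psi_m$ and $\varphi_m$ be
given by components of the matrices of $\psi$ and $\varphi$. Then
$\Lambda_m^a\xrightarrow{\psi_m}\Lambda_m^b\xrightarrow{\varphi_m}
\Lambda_m^c$ is exact for $\omega$-almost all $m$.
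\end{theorem*}

\begin{proof}
Consider a free module $G$, over $\Lambda$ or $\Lambda_m$, with a finite
basis $g_i$ to which non-negative degrees $d_i$ have been assigned. Give
the monomial $x^\alpha g_i$ the degree $|\alpha|+d_i$, and let $G^{(j)}$
be the span of the monomials of degree at most $j$. Order the monomials
by degree, then by $i$, and then lexicographically by $\alpha$. By the
PBW theorem, left multiplication by $x^\beta$ adds $\beta$ to the
exponent of the leading monomial of an element. Dickson's lemma then
shows that the leading monomials of a submodule $V$ are the multiples of
finitely many of them. Those of degree at most $j$ number exactly
$\dim(V\cap G^{(j)})$.

Give the basis of $\Lambda^c$ degree zero, and let $\nu_j$ be the number
of leading monomials of degree at most $j$ of the image of $\varphi$.
Choose elements $v_i\in\Lambda^b$, finite in number, such that the
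leading monomials of the $\varphi(v_i)$ generate those of this image, and
include the standard basis of $\Lambda^b$ among them. Let $d_i$ be the
degree of $\varphi(v_i)$, or zero if this element vanishes. Let $G$ be
free on elements $g_i$ of degree $d_i$, and define
$\pi:G\longrightarrow\Lambda^b$ by $\pi(g_i)=v_i$. Then
$\varphi\pi(G^{(j)})$ has dimension $\nu_j$, so $K=\ker\varphi\pi$ has
exactly $\dim G^{(j)}-\nu_j$ leading monomials of degree at most $j$.
Choose finitely many $k_l\in K$ whose leading monomials generate those of
$K$. By exactness, there are $y_l\in\Lambda^a$ with
$\pi(k_l)=\psi(y_l)$.

Now pass to components, which we indicate by a subscript $m$. For
$\omega$-almost all $m$, the following hold:
\begin{enumerate}
\item $\pi_m$ is surjective and $\varphi_m\psi_m=0$,
\item $\pi_m(k_{l,m})=\psi_m(y_{l,m})$ for every $l$,
\item the non-zero elements among the $\varphi(v_i)$ and the $k_l$ have
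the same leading monomials as the corresponding $\varphi_m(v_{i,m})$ and
$k_{l,m}$.
\end{enumerate}
Fix such an $m$. Let $K''=\ker\varphi_m\pi_m$, and let $K'$ be the
submodule generated by the $k_{l,m}$, so that $K'\subseteq K''$ by (1)
and (2). By (3), the space $\varphi_m\pi_m(G_m^{(j)})$ has dimension at
least $\nu_j$, and every leading monomial of $K$ is one of $K'$. Hence,
for all $j$,
\[
\dim(K''\cap G_m^{(j)})\leqslant\dim G^{(j)}-\nu_j
\leqslant\dim(K'\cap G_m^{(j)}).
\]
It follows that $K'=K''$. Therefore $\ker\varphi_m=\pi_m(K'')=\pi_m(K')$,
and by (2) this is contained in the image of $\psi_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} L.~van den Dries and K.~Schmidt, \textit{Bounds in the
theory of polynomial rings over fields. A nonstandard approach}, Invent.
Math. \textbf{76} (1984), 77--91.

\bibitem{EL} A.~Eizenbud and A.~I.~Lichtman, \textit{On embedding of
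group rings of residually torsion free nilpotent groups into skew
fields}, Trans. Amer. Math. Soc. \textbf{299} (1987), 373--386.

\bibitem{Fi} S.~P.~Fisher, \textit{On the cohomological dimension of
kernels of maps to $\mathbb Z$}, preprint (2024).

\bibitem{FLS} S.~P.~Fisher, M.~Linton and P.~S\'anchez-Peralta,
\textit{Coherent RFRS groups}, preprint (2026).

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton, \textit{On the coherence
of one-relator groups and their group algebras}, Ann. of Math. (2)
\textbf{201} (2025).

\bibitem{Ki} D.~Kielak, \textit{Residually finite rationally solvable
groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020),
451--486.

\bibitem{Ko} D.~H.~Kochloukova, \textit{Lie algebras and coherence},
arXiv:2607.04539.

\bibitem{Pi} D.~Piontkovski, \textit{Coherent algebras and noncommutative
projective lines}, J. Algebra \textbf{319} (2008), 3280--3290.

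\bibitem{ST} S.~J.~Sierra and J.~Timmins, \textit{On coherence of
enveloping algebras of infinite-dimensional Lie algebras},
arXiv:2611.27824.

\bibitem{SW} S.~J.~Sierra and C.~Walton, \textit{The universal enveloping
algebra of the Witt algebra is not noetherian}, Adv. Math. \textbf{262}
(2014), 239--260.

\bibitem{SuT} J.~Summerfield and L.~Topley, \textit{The Noetherian
property for enveloping algebras in positive characteristic},
arXiv:2612.05244.

\bibitem{Wi} D.~T.~Wise, \textit{An invitation to coherent groups}, in
What's next? The mathematical legacy of William P.~Thurston, Ann. of
Math. Stud. \textbf{205}, Princeton Univ. Press, 2020.

\end{thebibliography}

\end{document}
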